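\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Exact Cyclicity of Relaxation Oscillations]
{Exact Cyclicity of Relaxation Oscillations\\ for Predator-Prey Systems\\ with Small Death Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the periodic orbits of Gause-type predator-prey systems with a small predator death rate $\epsilon$. Hsu showed that each nondegenerate root of a characteristic function $\chi$ gives a relaxation oscillation. We remove all nondegeneracy assumptions. Near any given smooth model, the largest possible number of periodic orbits as $\epsilon\to0$ is exactly $n-1$ plus the number of roots of $\chi$ counted with multiplicity. Here $n$ is the order of contact of the prey-isocline with the horizontal at zero prey density. If the isocline has two interior extrema and is concave beyond its maximum, we prove that there are at most two periodic orbits, for every yield rate. Both shape conditions are needed: without either of them, an arbitrarily small change of the Holling type II response produces any number of periodic orbits.
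\end{abstract}

\maketitle

\section{Introduction}

We study the Gause-type system
\begin{equation}\label{sys}
 \dot x=p(x)\big(F(x)-y\big),\qquad \dot y=y\big(-\epsilon+cp(x)\big).
\end{equation}
Here $x$ and $y$ are the prey and predator densities, $p$ is the functional response, $c>0$ is the yield rate, and $\epsilon>0$ is the death rate. The product $pF$ is the growth function of the prey. For logistic growth we have $F(x)=rx(1-x/K)/p(x)$, and all periodic orbits lie in the strip $0<x<K$, $y>0$. We work in this strip and assume that $F,p\in C^\infty[0,K]$ satisfy
\begin{equation}\label{cond}
 p(0)=0<p'(0),\quad p>0\text{ on }(0,K],\quad F>0\text{ on }[0,K),\quad F(K)=0.
\end{equation}
Put $\bar y=F(0)$. As in \cite{Hsu}, an interior local extremum of the prey-isocline $y=F(x)$ is called a \emph{hump}.

For $\epsilon=0$, the trajectory $\gamma(x_0)$ through $(x_0,F(x_0))$, $0<x_0<K$, runs from a point $(0,y_\alpha(x_0))$ to a point $(0,y_\omega(x_0))$, with $y_\alpha<\bar y<y_\omega$. The segment between these points closes it to a loop $\Gamma(x_0)$. Hsu \cite{Hsu} introduced the functions
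\[
 \chi(x_0)=H(y_\omega(x_0))-H(y_\alpha(x_0)),\qquad
 \lambda(x_0)=\int_{\gamma(x_0)}\frac{F'(x)}{y}\,dy,
\]
where $H(y)=y-\bar y-\bar y\log(y/\bar y)$. His main theorem says that $\Gamma(x_0)$ can be a limit of periodic orbits only if $\chi(x_0)=0$, and that it is such a limit if also $\lambda(x_0)\ne0$. He deduced that one hump gives a unique periodic orbit for small $\epsilon$. For two humps, with $F$ concave beyond its maximum, he showed that $\chi$ has at most three distinct roots. He obtained an exact count for two humps when $c$ is small, with $\epsilon$ small depending on $c$.

The existence criterion was extended to other planar systems by Hsu and Wolkowicz \cite{HW} and by Ai and Yi \cite{AY}. Huzak \cite{Huzak} studied the cyclicity of all limit periodic sets for the Holling type II response, where $F$ is a parabola. Bounds in terms of the multiplicity of a slow divergence integral are standard for canard cycles \cite{DDR}. Near a fixed loop $\Gamma(x_0)$, a bound of this kind can be derived from the smoothness of the entry-exit map \cite{DS,Hsu}; see \cite{Lu} for a piecewise smooth version. That argument does not reach the point $(0,\bar y)$, where the loops shrink and meet the equilibrium. Examples with several limit cycles go back to \cite{HS,Wr}. General two-cycle criteria for Li\'enard systems, under conditions on third derivatives, were recently given in \cite{CCT}.

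In this paper we prove three results.
\begin{enumerate}[(1)]
\item We determine the exact number of periodic orbits that can appear near any model as $\epsilon\to0$ (Theorem \ref{thm_main}). The roots of $\chi$ may have any multiplicity, and the isocline may be degenerate to any order at $x=0$.
\item Under Hsu's two-hump hypotheses, $\chi$ has at most two roots counted with multiplicity, for every $c$ (Theorem \ref{thm_two}). This gives a threshold carrying capacity with no restriction on $c$.
\item The concavity hypothesis, made in \cite{Hsu} for technical reasons, cannot be removed, and with three or more humps it gives no bound at all (Theorem \ref{thm_many}). For generic isoclines the number of humps is nevertheless an upper bound when $c$ and $\epsilon/c$ are small (Proposition \ref{prop_smallc}).
\end{enumerate}

Section \ref{sec_crit} contains the criteria and a reduction to scalar equations. Sections \ref{sec_two} and \ref{sec_many} treat isoclines with two and with many humps. The criteria are proved in Section \ref{sec_proof}, and Section \ref{sec_disc} is a discussion.

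\section{The Criteria}\label{sec_crit}

We call $D=(F,p,c)$ the \emph{data}, and we use the $C^\infty$ topology on data satisfying \eqref{cond}. A change of $K$ can be absorbed by rescaling $x$. Let $n\in\{1,2,\dots,\infty\}$ be the order of vanishing of $F-\bar y$ at $x=0$. Let $m(x_0)$ be the multiplicity of $x_0$ as a root of $\chi$. Define
\[
 N(D)=n-1+\sum_{x_0\in(0,K),\ \chi(x_0)=0}m(x_0).
\]
As $x_0\to K$, we have $y_\alpha\to0$ while $y_\omega$ stays bounded, so $\chi\to-\infty$. If $n<\infty$, then $\chi\ne0$ near $0$ by \eqref{ident} below. In particular, $N(D)$ is finite for analytic data.

\begin{theorem}\label{thm_main}
Let $D_0$ be given, and let $n$, $\chi$, $\lambda$ and $N$ refer to $D_0$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item Suppose $N<\infty$. For all data near $D_0$ and all small $\epsilon>0$, system \eqref{sys} has at most $N$ periodic orbits, counted with multiplicity.

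More precisely, for each small $d>0$ there are a neighborhood of $D_0$ and an $\epsilon_0>0$ for which the following hold when $0<\epsilon<\epsilon_0$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item Every periodic orbit is within Hausdorff distance $d$ of the point $(0,\bar y)$ or of a loop $\Gamma(x_0)$ with $\chi(x_0)=0$.
\item At most $n-1$ periodic orbits are near $(0,\bar y)$.
\item The number near $\Gamma(x_0)$ is at most $m(x_0)$ and has the same parity as $m(x_0)$. Their periods $T$ satisfy
$|\epsilon T-\log(y_\omega(x_0)/y_\alpha(x_0))|<d$.
\item A root $x_0$ is simple if and only if $\lambda(x_0)\neq0$. Its orbit is then hyperbolic. It is attracting if $\lambda(x_0)<0$ and repelling if $\lambda(x_0)>0$.
\end{enumerate}
\item Let $N'\le N$ be an integer, where $N=\infty$ is allowed. Arbitrarily near $D_0$ there are data, with the same $c$ and the same growth function $pF$, for which \eqref{sys} has at least $N'$ hyperbolic periodic orbits for all small $\epsilon>0$.
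\end{enumerate}
\end{theorem}

For fixed data we have the following form of the result.

\begin{corollary}\label{cor_fixed}
Fix the data, and let $\epsilon>0$ be sufficiently small.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item If $\chi$ changes sign at least $k$ times, there are at least $k$ periodic orbits.
\item If $F$ is strictly monotone near $0$ and the roots of $\chi$ have total multiplicity $m<\infty$, there are at most $m$ periodic orbits, counted with multiplicity. If the roots are simple, there are exactly $m$, all hyperbolic.
\end{enumerate}
\end{corollary}

Both statements are proved in Section \ref{sec_proof}. The rest of this section sets up the reduction used throughout. It is Filippov's transformation, as in the theory of Li\'enard equations. The use of the half-width as a parameter is taken from \cite{OAI,CCT}.

Let $\epsilon/c$ be small. Then $cp(x)=\epsilon$ has one root $x_*$ in $(0,K]$, and the positive equilibrium is $E_*=(x_*,y_*)$ with $y_*=F(x_*)$. Put
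\[
 g(x)=c-\frac{\epsilon}{p(x)},\qquad z=G(x)=\int_{x_*}^xg(t)\,dt,\qquad v=\log y .
\]
The function $G$ decreases from $\infty$ to $0$ on $(0,x_*]$ and increases on $[x_*,K]$. Let $x_-(z)$ and $x_+(z)$ be its two inverse branches, and call $f_\pm=F\circ x_\pm$ the \emph{profiles}. On either side of the line $x=x_*$, the trajectories of \eqref{sys} solve
\begin{equation}\label{arc}
 \frac{dz}{dv}=f(z)-e^v,\qquad f=f_\pm .
\end{equation}

An \emph{arc} is a solution of \eqref{arc} that is positive on an interval $(v_\alpha,v_\omega)$ and vanishes at its ends. We speak of right arcs for $f_+$ and left arcs for $f_-$, and we write $y_\alpha=e^{v_\alpha}$, $y_\omega=e^{v_\omega}$. At a critical point we have $z''=-e^v<0$, so an arc has a single maximum, its \emph{height}. The largest value $x_0$ of $x$ on a right arc is its \emph{tip}. For $\epsilon=0$ we set $x_*=0$, $f_+(z)=F(z/c)$ and $f_-\equiv\bar y$. The right arc with tip $x_0$ is then $\gamma(x_0)$.

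The \emph{half-width} of an arc is $\rho=(v_\omega-v_\alpha)/2$. We write $\langle e\rangle$ for the mean of a function $e$ along the arc with respect to $v$. Integration of \eqref{arc} gives
\begin{equation}\label{mean}
 \langle f\rangle=\frac{y_\omega-y_\alpha}{2\rho}=e^{(v_\alpha+v_\omega)/2}\,\frac{\sinh\rho}{\rho}.
\end{equation}

The derivative $\xi$ of the solution with respect to its height satisfies $\xi_v=f'(z)\xi$ and equals $1$ at the maximum. So $\xi>0$. The integral
\[
 \Lambda=\int_{v_\alpha}^{v_\omega}f'(z(v))\,dv=\pm\int F'(x)p(x)\,dt
\]
is finite on any arc that meets $x=x_*$ transversally. Hence, along such arcs, $v_\alpha$ and $v_\omega$ have negative and positive derivatives with respect to the height.

Suppose that $\epsilon$ is small and $c$ is bounded away from $0$. After division of \eqref{sys} by $p$, the Jacobian at $E_*$ has trace $F'(x_*)$ and determinant $y_*c^2p'(x_*)/\epsilon$, so $E_*$ is a focus. Thus every other point of the prey-isocline lies on a transversal arc. On each side, $\rho$ is a smooth parameter for the arcs, with range $(0,\infty)$. The same holds for $\epsilon=0$. Define
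\begin{equation}\label{Delta}
 \Delta(\rho)=\langle F\rangle_+(\rho)-\langle F\rangle_-(\rho),
\end{equation}
where the two means are taken over the right and the left arc of half-width $\rho$.

A periodic orbit consists of a right arc and a left arc with the same ends. By \eqref{mean}, periodic orbits correspond to roots of $\Delta$. The multiplicities agree, since both equal the order of contact of the two curves $\{(v_\alpha,v_\omega)\}$ traced by the right and left arcs. If $F$ is strictly monotone on the range of $x$ covered by the two arcs, the two means lie on opposite sides of $y_*$, and so $\Delta\ne0$.

\begin{lemma}\label{lem_basic}
Let $H_*(y)=y-y_*-y_*\log(y/y_*)$ and $\bar F=\max_{[0,K]}F$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item Along each family of transversal arcs,
\begin{equation}\label{ident}
 H_*(y_\omega)-H_*(y_\alpha)=\int_{v_\alpha}^{v_\omega}(f-y_*)\,dv,\qquad
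 \frac{dH_*(y_\omega)}{dH_*(y_\alpha)}=e^{\Lambda}.
\end{equation}
In particular, for $\epsilon=0$ we have $\Delta=\chi/(2\rho)$ and
\begin{equation}\label{dchi}
 \chi'(x_0)=\big(e^{\lambda(x_0)/c}-1\big)\frac{d}{dx_0}H(y_\alpha(x_0)),
\end{equation}
where the last factor is positive.
\item Consider a right arc with tip $x_0$. If $F(x_0)=\max_{[x_*,x_0]}F$, then $\Lambda\ge(F(x_0)-y_*)/\bar F$. If $F(x_0)=\min_{[x_*,x_0]}F$, then $\Lambda\le(F(x_0)-y_*)/\bar F$.
\item Every right arc satisfies $\langle F\rangle_+\le(\bar F+cK)/\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first identity follows from \eqref{arc} and $dH_*=(e^v-y_*)\,dv$. Let $s$ be the height. At a crossing of a fixed level $z=\zeta>0$ we have $(e^v-f(\zeta))\,\partial_sv=\xi$. Divide these relations at the two crossings and let $\zeta\to0$. This gives the second identity. For $\epsilon=0$, the right arc has $\Lambda=\lambda/c$.

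(ii) The arc consists of two graphs $y=Y_\pm(x)$, with $Y_-<F<Y_+$ and
\begin{equation}\label{Y}
 Y_\pm'=\frac{gY_\pm}{F-Y_\pm}.
\end{equation}
Thus $Y_-$ increases and $Y_+$ decreases. Put $k_\pm=1/|Y_\pm-F|$ and $k=k_-+k_+$. Then $k\ge1/\bar F$, and $k_\pm$ increase along each level set of $F$. Moreover,
\[
 \Lambda=\int_{x_*}^{x_0}F'k\,dx=\int\sum_{F(x)=u}\sgn F'(x)\,k(x)\,du .
\]
Suppose $F(x_0)$ is the maximum. For almost every $u<F(x_0)$, the terms of the sum alternate in sign and increase in size, and the last is positive. So the sum is nonnegative. If $u>y_*$, the number of terms is odd, and the sum is at least $1/\bar F$. The case of a minimum is symmetric.

(iii) We have $z\le cK$, and $|dy/dz|\le2$ wherever $y\ge2\bar F$. Hence $y_\omega\le2\bar F+2cK$, and \eqref{mean} applies.
\end{proof}

Identity \eqref{dchi} sharpens the observation in \cite{HW} that $\lambda$ and $\chi'$ have the same sign at a root of $\chi$. It holds at every point, which is what the next section needs.

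\section{The Case with Two Humps}\label{sec_two}

In this section we assume that, for some $0<\check x<\hat x<K$,
\begin{equation}\label{two}
 F'<0\text{ on }(0,\check x)\cup(\hat x,K),\quad F'>0\text{ on }(\check x,\hat x),\quad F''\le0\text{ on }(\hat x,K).
\end{equation}

\begin{theorem}\label{thm_two}
Assume \eqref{two}, and let $c>0$ be arbitrary. Then one of the following holds for all small $\epsilon>0$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item $\chi<0$ on $(0,K)$, and \eqref{sys} has no periodic orbit.
\item $\chi$ has a single root, which is double, and \eqref{sys} has at most two periodic orbits, counted with multiplicity.
\item $\chi$ has two simple roots and no others, and \eqref{sys} has exactly two periodic orbits. Both are hyperbolic; the inner one is repelling and the outer one is attracting.
\end{enumerate}
\end{theorem}

In particular, the three-root alternative of \cite[Theorem 4.1]{Hsu} never occurs. The monotonicity of $\lambda$ used below is \cite[Lemma 4.2]{Hsu}, an argument of Rychkov's type \cite{Ry}. We need it in differentiated form, so we give the proof.

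\begin{proof}
If $F(\hat x)\le\bar y$, then $\chi<0$ by \eqref{ident}. Otherwise, let $\bar x\in(\check x,\hat x)$ satisfy $F(\bar x)=\bar y$. By Lemma \ref{lem_basic}, $\chi<0$ on $(0,\bar x]$ and $\lambda>0$ on $(\bar x,\hat x]$.

We claim that $\lambda'<0$ on $(\hat x,K)$. Write $\gamma(x_0)$ as $x=X(v,x_0)$. With $k$ as in the proof of Lemma \ref{lem_basic},
\[
 \lambda(x_0)=c\int_0^{\bar x}F'k\,dx+c\int_{\bar x}^{\hat x}F'k\,dx+\int_{\{X\ge\hat x\}}F'(X)\,dv .
\]
By \eqref{Y}, the positive functions $u_\pm=|\partial_{x_0}Y_\pm|$ satisfy $u_\pm'=cFk_\pm^2u_\pm$, so they increase with $x$. Hence
\[
 w=-\partial_{x_0}k=u_-k_-^2+u_+k_+^2
\]
is positive and increases strictly along each level set of $F$. Pairing the points of $(0,\check x)$ and $(\check x,\bar x)$ with equal values of $F$ gives $\int_0^{\bar x}F'w\,dx>0$. So the first term of $\lambda$ has negative derivative. The second does too, because $F'>0$ there. Since $F'(\hat x)=0$, the third has derivative $\int F''(X)\,\partial_{x_0}X\,dv\le0$. This proves the claim.

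By \eqref{dchi} and $\chi(K^-)=-\infty$, the function $\chi$ has exactly one critical point in $(\bar x,K)$, and it is a nondegenerate maximum. The three cases correspond to the sign of this maximum. The statements on periodic orbits follow from Corollary \ref{cor_fixed} and Theorem \ref{thm_main}(i)(d), whose proof does not use $n<\infty$.
\end{proof}

\begin{corollary}\label{cor_third}
If $F'''<0$ on $[0,K]$, then $N\le2$. Hence, on any compact set of such data, there is one $\epsilon_0>0$ such that \eqref{sys} has at most two periodic orbits for $0<\epsilon<\epsilon_0$.
\end{corollary}

\begin{proof}
Since $F'$ is strictly concave, there are three cases. If $F$ is decreasing, then $\chi<0$ and $n\le3$. If $F$ has two humps, then \eqref{two} holds and $n=1$. If $F$ has one hump, then $n\le2$. In this last case let $\bar x>0$ satisfy $F(\bar x)=\bar y$. Lemma \ref{lem_basic} gives $\chi>0$ on $(0,\bar x]$ and $\chi'<0$ on $(\bar x,K)$, so $\chi$ has one root, which is simple. Now apply Theorem \ref{thm_main}.
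\end{proof}

\begin{ex}\label{ex_threshold}
Consider logistic growth, and suppose that $\varphi(x)=x/p(x)$ satisfies
\begin{equation}\label{phi}
 \varphi'(0)=0,\qquad \varphi''>0,\qquad \varphi'''\le0\quad\text{on }[0,\infty).
\end{equation}
For every $r,c>0$ there is a $K_*\in(0,\infty)$ with the following property. For all small $\epsilon>0$, system \eqref{sys} has no periodic orbit if $K<K_*$, and exactly two if $K>K_*$. Condition \eqref{phi} holds for
\[
 p(x)=\frac{mx}{ax^2+1},\qquad p(x)=m\tanh(ax),\qquad p(x)=m\arctan(ax).
\]
\end{ex}

For the first response, this removes the smallness of $c$ from \cite[Example 4.4]{Hsu}. For the other two, multiple limit cycles were found by Seo and Wolkowicz \cite{SW15,SW18}.

\begin{proof}
Here $F=r(1-x/K)\varphi$, so $F'(0)<0$ and $F'''<0$ on $[0,K]$. Thus $F$ is decreasing or satisfies \eqref{two}. The value $\bar y$ does not depend on $K$, and $F(x)$ increases strictly with $K$ for $x>0$. By comparison in \eqref{arc}, for fixed $y_\alpha$ the value $y_\omega$ increases strictly with $K$. So if $\chi$ is nonnegative somewhere for one value of $K$, it is positive somewhere for every larger value. For small $K$, $F$ is decreasing and $\chi<0$. For large $K$ we have $\chi(1)>0$, because $F\to r\varphi>\bar y$ on $(0,1]$. Theorem \ref{thm_two} now gives $K_*$.

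It remains to check \eqref{phi}; we may take $m=a=1$. The first response is immediate. For $\varphi=x\coth x$,
\[
 \varphi''=\frac{2(x\cosh x-\sinh x)}{\sinh^3x},\qquad
 \varphi'''=\frac{3\sinh2x-2x(\cosh2x+2)}{\sinh^4x},
\]
and the signs follow from the power series of the numerators. For $\varphi=x/\vartheta$ with $\vartheta=\arctan x$,
\[
 \varphi''=2\cos^3\vartheta\,\frac{\sin\vartheta-\vartheta\cos\vartheta}{\vartheta^3}
 =2\cos^3\vartheta\int_0^1t^2\,\frac{\sin(\vartheta t)}{\vartheta t}\,dt,
\]
which is positive and decreasing.
\end{proof}

\section{The Case with Many Humps}\label{sec_many}

The results for one and two humps suggest that $k$ humps allow at most $k$ periodic orbits. We first show that this is generically true for small yield rates. Define
\[
 \chi_0(x)=H\Big(\max_{[0,x]}F\Big)-H\Big(\min_{[0,x]}F\Big).
\]

\begin{proposition}\label{prop_smallc}
Suppose $F$ has finitely many critical points, and $\chi_0$ vanishes at none of those in $(0,K)$. Then the number of roots of $\chi_0$ in $(0,K)$ is at most the number of humps. There is a $\theta>0$ such that, whenever $0<c<\theta$ and $0<\epsilon<\theta c$, system \eqref{sys} has exactly as many periodic orbits as $\chi_0$ has roots. All of them are hyperbolic.
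\end{proposition}

This extends \cite[Proposition 4.3]{Hsu} to any number of humps. It also supplies the comparison between $\epsilon$ and $c$ that is left open in \cite[Remark 4.6]{Hsu}.

\begin{proof}
The function $\chi_0$ has no root on the first interval of monotonicity of $F$. On each later one, $\chi_0$ keeps its initial nonzero value until $F$ passes its previous maximum or minimum, and is strictly monotone afterwards. So each later interval contains at most one root, and $\chi_0$ changes sign there. For $x_0$ near the root, $F(x_0)$ is the maximum or the minimum of $F$ on $[0,x_0]$, and $F(x_0)\neq\bar y$.

Let $c\to0$ and $\epsilon/c\to0$, so that $x_*\to0$. On a right arc, $|(\log Y_\pm)'|\le c/\kappa$ wherever $|Y_\pm-F|\ge\kappa$, by \eqref{Y}. Since $Y_\pm$ are monotone and $Y_-<F<Y_+$, it follows that
\[
 y_\omega\to\max_{[0,x_0]}F,\qquad y_\alpha\to\min_{[0,x_0]}F,
\]
uniformly for tips $x_0$ in compact subsets of $(0,K)$.

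The half-width of a periodic orbit is bounded, by Lemma \ref{lem_basic}(iii) and $f_-\to\bar y$. As $y_\alpha<F(x_0)$, its tip stays away from $K$. The tip also lies beyond the first hump, since $F$ cannot be monotone along a periodic orbit. Applying \eqref{ident} to the left arc gives $H_*(y_\omega)-H_*(y_\alpha)\to0$. Hence the tips accumulate only at roots of $\chi_0$.

Let $P_\pm$ be the maps $H_*(y_\alpha)\mapsto H_*(y_\omega)$ of the right and left arcs. By Lemmas \ref{lem_prof}(i) and \ref{lem_arcs} below, $P_-$ tends to the identity in $C^1$ on compact subsets of $(0,\infty)$. For tips near a root of $\chi_0$, Lemma \ref{lem_basic} shows that $\log P_+'$ has constant sign and is bounded away from $0$. There $P_+-P_-$ has nonzero derivative, and it changes sign because $\chi_0$ does. So each root gives exactly one periodic orbit, which is hyperbolic.
\end{proof}

For a fixed yield rate, the situation is different.

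\begin{theorem}\label{thm_many}
Let $r=K=1$, and fix $c>0$ and integers $k\ge2$ and $L\ge1$. There is a smooth, increasing, concave response $p$, arbitrarily $C^2$-close to $x/(1+x)$ and equal to it outside an arbitrarily small neighborhood of $0$, such that:
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item $F(x)=x(1-x)/p(x)$ has exactly $k$ humps;
\item if $k\ge3$, then $F$ is concave to the right of its last hump;
\item system \eqref{sys} has at least $L$ periodic orbits for all small $\epsilon>0$.
\end{enumerate}
\end{theorem}

The proof uses the fact that, on small loops, $\chi$ is close to the Abel transform
\[
 \A\Phi(s)=\int_0^s\frac{\Phi(X)}{\sqrt{s-X}}\,dX .
\]

\begin{lemma}\label{lem_abel}
Let $j\ge1$ and $\Phi(0)=0$. Suppose the isoclines $F_\delta$ satisfy $F_\delta(0)=\bar y$ and $\delta^{-j}(F_\delta(\delta X)-\bar y)\to\Phi(X)$ in $C^\infty_{\rm loc}[0,\infty)$ as $\delta\to0$. Then their characteristic functions satisfy
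\[
 \delta^{-j-1/2}\chi_\delta(\delta s)\to\sqrt{2c/\bar y}\;\A\Phi(s)\qquad\text{in }C^\infty_{\rm loc}(0,\infty).
\]
\end{lemma}

\begin{proof}
Put $x=\delta X$ and $v=\log\bar y+\sqrt\delta\,V$. For $\epsilon=0$, equation \eqref{arc} converges smoothly to $c\,dX/dV=-\bar yV$. The limiting arc with tip $s$ is $X=s-\bar yV^2/(2c)$. Substitute this in the first identity of \eqref{ident}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_many}]
Let
\[
 \Phi_0(X)=-\sqrt X+2\sqrt{(X-1)_+}-\sqrt{(X-2)_+}.
\]
This function decreases on $(0,1)$ and increases on $(1,2)$. For $X>2$ we have $\Phi_0'<0$, by the strict convexity of $X^{-1/2}$. Also
\[
 \A\Phi_0(s)=\tfrac\pi2\big(-s+2(s-1)_+-(s-2)_+\big),
\]
which vanishes for $s\ge2$.

Choose $\psi\in C_c^\infty(3,4)$ with at least $L$ sign changes, and put $\Phi_1=\Phi_0+\tau\A[\psi']$. For small $\tau>0$, the function $\Phi_1$ has the same intervals of monotonicity on $[0,4]$ as $\Phi_0$. Since $\A\A[\psi']=\pi\psi$, we have $\A\Phi_1=\pi\tau\psi$ on $[3,4]$.

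Approximate $(-1)^k\Phi_1$ uniformly on $[0,4]$ by a smooth function $\Phi$ with $\Phi(0)=0$, whose derivative vanishes only at $1$ and $2$. If the approximation is close enough, $\A\Phi$ still has at least $L$ sign changes in $(3,4)$. Extend $\Phi$ to $[0,\infty)$ with $k-2$ further extrema, so that $\Phi(X)=-X^2$ for all $X$ beyond some large $X_1$. The choice of sign makes the last extremum a maximum. If $k\ge3$, this maximum lies beyond $4$, and we take $\Phi$ concave to its right.

Now let $F(x)=1+\delta^2\Phi(x/\delta)$ with $\delta$ small. For $x\ge\delta X_1$ this equals $1-x^2$, the isocline of the response $x/(1+x)$. Define $p=x(1-x)/F$ on $[0,\delta X_1]$ and $p=x/(1+x)$ elsewhere. On $[0,\delta X_1]$, the difference $F-(1-x^2)$ and its first two derivatives are $O(\delta^2)$, $O(\delta)$ and $O(1)$. Because of the factor $x$, it follows that $p-x/(1+x)=O(\delta)$ in $C^2$. So $p$ is increasing and concave, and (i) and (ii) hold. By Lemma \ref{lem_abel}, $\chi$ has at least $L$ sign changes. Corollary \ref{cor_fixed} gives (iii).
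\end{proof}

\section{Proof of the Criteria}\label{sec_proof}

We need three lemmas. The first two give the convergence of arcs as $\epsilon\to0$, at every scale large compared with $\epsilon$. The third is a Chebyshev property that controls the scale $\epsilon$ itself.

A sequence of functions on $[0,Z_1]$ converges \emph{regularly} if the functions are continuous, are smooth on $(0,Z_1]$, and converge both uniformly and in $C^\infty_{\rm loc}(0,Z_1]$.

\begin{lemma}\label{lem_prof}
Consider a sequence of systems \eqref{sys} whose responses converge in $C^\infty$ to one satisfying \eqref{cond}. Let $\delta=1$ or $\delta\to0$, and suppose $\eta=\epsilon/\delta\to0$ and $X_*=x_*/\delta\to0$. Put $X_\pm(Z)=x_\pm(\delta Z)/\delta$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item $X_-\to0$ regularly on every $[0,Z_1]$, and $X_-/X_*\to0$ locally uniformly for $Z>0$.
\item If the yield rates converge to $c>0$, then $X_+\to Z/c$ regularly on $[0,Z_1]$, where $Z_1<cK$ in the case $\delta=1$.
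\end{enumerate}
\end{lemma}

\begin{proof}
Let $q(x)=p(x)/x$, which is smooth and bounded away from $0$. Then $cX_*=\eta/q(x_*)$, and
\begin{equation}\label{ZX}
 Z=\frac{G(\delta X)}{\delta}=c(X-X_*)-\eta\int_{X_*}^X\frac{dt}{t\,q(\delta t)} .
\end{equation}
In case (ii), the last term is $O(\eta\log(1/\eta))$ for bounded $X\ge X_*$. It also tends to $0$ in $C^\infty_{\rm loc}$ for $X>0$. Inverting gives (ii).

For (i), write $X=X_*e^u$ with $u\le0$. Then
\[
 \frac Z\eta=\Psi(u):=\int_0^u\Big(\frac{e^t}{q(x_*)}-\frac1{q(x_*e^t)}\Big)dt .
\]
Each derivative of $\Psi$ is uniformly bounded on $(-\infty,0]$. For small $x_*$ we have $\Psi'\le-\kappa<0$ on $(-\infty,-1]$. Hence, for $Z\ge\zeta>0$, we have $u\le-\zeta/(C\eta)$, and the $j$th derivative of $X_-$ is $O(X_*\eta^{-j}e^{-\zeta/(C\eta)})$. Since also $0<X_-\le X_*$, this proves (i).
\end{proof}

\begin{lemma}\label{lem_arcs}
Consider the equations $dZ/dV=\phi_\nu(Z)-E_\nu(V)$. Suppose $\phi_\nu\to\phi$ regularly, where $\phi\in C^\infty[0,Z_1]$, and $E_\nu\to E$ in $C^\infty_{\rm loc}(\mathbb R)$, where $E'>0$. Let $I$ be a compact interval of half-widths of arcs of the limiting equation, with heights in $(0,Z_1)$. For large $\nu$, the $\nu$th equation has transversal arcs with all half-widths in $I$. Their ends converge in $C^\infty(I)$. If $e_\nu\to e$ regularly, then $\langle e_\nu\rangle\to\langle e\rangle$ in $C^\infty(I)$.
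\end{lemma}

\begin{proof}
Parametrize the arcs by their height $s$, in a slightly larger compact range, and fix $\zeta>0$ below all these heights. In $Z\ge\zeta$ the equations converge smoothly. So the crossings of $Z=\zeta$, and the integrals of $e_\nu$ between them, converge in $C^\infty$ as functions of $s$.

Every critical point of a limiting solution is a strict maximum. Hence $\phi-E\ne0$ on the parts of the limiting arcs in $0\le Z\le\zeta$, including the ends. On these parts use
\[
 \frac{dV}{dZ}=\frac1{\phi_\nu(Z)-E_\nu(V)} .
\]
The right side and all its $V$-derivatives converge uniformly. By the variational equations, the solutions converge uniformly together with all their $s$-derivatives. No $Z$-derivative is needed here. The same follows for $\int_0^\zeta e_\nu\,dZ/(\phi_\nu-E_\nu)$. Finally, the limiting half-width has positive $s$-derivative, so we may use the half-width as the parameter.
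\end{proof}

For $w>0$, let $\mathsf X_-(w)<1<\mathsf X_+(w)$ be the two solutions of $\mathsf X-1-\log\mathsf X=w$. Define
\[
 Q_j=\A\big[\mathsf X_+^j-\mathsf X_-^j\big],\qquad j\ge1 .
\]
Since $\mathsf X_+^j-\mathsf X_-^j$ is a smooth odd function of $\sqrt w$, each $Q_j(h)/h$ is smooth on $[0,\infty)$. Also $Q_1'(0)>0$.

\begin{lemma}\label{lem_cheb}
For every $n\ge1$, the Wronskian of $Q_1(h)/h,\dots,Q_n(h)/h$ has no zero in $[0,\infty)$.
\end{lemma}

After a change of variables, the $Q_j$ span the same spaces as Abelian integrals that appear in a conjecture of Dumortier and Roussarie on slow-fast Hopf points \cite{DR}. That conjecture was verified in low order in \cite{FTV} and proved by Li and Liu \cite{LL}. We claim no priority for the lemma, but we include a direct proof of the form we need.

\begin{proof}
Denote Laplace transforms by hats. Writing $\mathsf X_+^j-\mathsf X_-^j=\int_{\mathsf X_-}^{\mathsf X_+}j\mathsf X^{j-1}d\mathsf X$ and changing the order of integration, we get
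\[
 \widehat Q_j(s)=\sqrt\pi\,j\,e^s\,\Gamma(s+j)\,s^{-s-j-3/2},
\]
where $\Gamma$ is Euler's function. Let $U$ be the $(n-1)$-fold integral of $Q_1$ from $0$. Then
\[
 \widehat U=\sqrt\pi\,e^s\,\Gamma(s+1)\,s^{-s-n-3/2},\qquad
 \widehat Q_j=j\,s^{n-j}(s+1)\cdots(s+j-1)\,\widehat U .
\]
So $Q_1,\dots,Q_n$ span the same space as $U^{(n-1)},\dots,U',U$. The latter functions vanish at $0$ to the exact orders $1,\dots,n$. This proves the lemma at $h=0$.

For a function $V$, let $\tau_j[V]$ be the Wronskian of $V^{(j-1)},\dots,V',V$, and let $\tau_0=1$. We know that $\tau_n[U]>0$ for small $h>0$, and we must prove this for all $h>0$. We use Jacobi's classical identities
\begin{align}
 (\log\tau_j[V])''&=-\frac{\tau_{j+1}[V]\,\tau_{j-1}[V]}{\tau_j[V]^2},\label{J1}\\
 \Big(\frac{\tau_j[V'+bV]}{\tau_j[V]}\Big)'&=-\frac{\tau_{j+1}[V]\,\tau_{j-1}[V'+bV]}{\tau_j[V]^2}.\label{J2}
\end{align}
The second reduces to the case $b=0$ because $\tau_j[e^{bh}V]=e^{jbh}\tau_j[V]$.

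\emph{Rational transforms.} Let $0<\sigma_1<\dots<\sigma_{n+1+M}$ and $b_1<\dots<b_M$ all be distinct, with $b_i>\sigma_{n+i}$. We claim that
\begin{equation}\label{rat}
 \widehat V=\frac{\prod_i(s+b_i)}{\prod_i(s+\sigma_i)}\quad\text{implies}\quad
 \tau_j[V]>0\text{ on }(0,\infty)\text{ for }j\le n+1 .
\end{equation}
Start with $\widehat V_0=1/\prod_i(s+\sigma_i)$, and put $L=n+1+M$. Let $j\le L$. A nontrivial combination of $V_0,\dots,V_0^{(j-1)}$ is a nonzero sum of at most $L$ exponentials. So it has at most $L-1$ real zeros, counted with multiplicity, and at least $L-j$ of them are at $0$. Hence it has no positive zero of order $j$. Thus $\tau_j[V_0]\neq0$ on $(0,\infty)$. Since $V_0\sim h^{L-1}/(L-1)!$ at $0$, the sign is positive.

Next, let $V=\sum A_ie^{-\sigma_ih}$ with all $A_i\ne0$. Suppose $\tau_j[V]>0$ for $j\le l+1$, and let $b>\sigma_l$. For $j\le l$, the quotient in \eqref{J2} tends to $\prod_{i\le j}(b-\sigma_i)>0$ as $h\to\infty$. By \eqref{J2} and induction on $j$, it is decreasing, and therefore positive. So $\tau_j[V'+bV]>0$ for $j\le l$. Apply this step with $b=b_i$ and $l=n+i$, for $i=M,\dots,1$. At each step $V(0)=0$, so the transform is multiplied by $s+b_i$. This proves \eqref{rat}.

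\emph{Approximation.} Let $\{\sigma\}$ denote the fractional part. Integrating over unit intervals gives
\[
 \frac{\Gamma'(s+1)}{\Gamma(s+1)}-\log s=\int_0^\infty\frac{\{\sigma\}}{(s+\sigma)^2}\,d\sigma .
\]
Hence
\[
 -\frac{\widehat U'}{\widehat U}=\int_0^\infty\frac{\omega(\sigma)}{(s+\sigma)^2}\,d\sigma,\qquad
 \omega(\sigma)=n+\tfrac32-\{\sigma\}\in[n,n+2].
\]
Choose integer-valued step functions $\omega_\nu$, with finitely many jumps, all of size $\pm1$, that converge to $\omega$ weakly-$*$ in $L^\infty(0,\infty)$. We take $\omega_\nu$ to be $0$ near $0$, nondecreasing on $(0,1/\nu]$, in $\{n,n+1,n+2\}$ on $[1/\nu,\infty)$, and equal to $n+1$ for large $\sigma$.

Let $\sigma_i$ be the upward and $b_i$ the downward jumps of $\omega_\nu$. Just before $b_i$ we have $\omega_\nu\ge n+1$, so $b_i>\sigma_{n+i}$. Let $\widehat U_\nu$ be the positive multiple of the rational function in \eqref{rat} with $\widehat U_\nu(1)=\widehat U(1)$. Then
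\[
 -\frac{\widehat U_\nu'}{\widehat U_\nu}=\int_0^\infty\frac{\omega_\nu(\sigma)}{(s+\sigma)^2}\,d\sigma .
\]
So $\widehat U_\nu\to\widehat U$ locally uniformly off $(-\infty,0]$. On the set $\{|\arg s|\le3\pi/4,\ |s|\ge1\}$, the logarithmic derivatives are uniformly $O(1/|s|)$, so $|\widehat U_\nu|\le C|s|^C$. Invert the Laplace transforms along the boundary of this set. It follows that $U_\nu\to U$ in $C^\infty_{\rm loc}(0,\infty)$ and that $U$ is analytic on $(0,\infty)$.

By \eqref{rat} and \eqref{J1}, each $\tau_n[U_\nu]$ is positive and log-concave. So $\tau_n[U]$ is nonnegative and log-concave. It is positive near $0$. If it vanished at some $h_0>0$, it would vanish for all $h\ge h_0$, contrary to analyticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Limits are taken as $(D,\epsilon)\to(D_0,0)$ unless stated otherwise.

\emph{Step 1: half-widths bounded away from zero.}
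By Lemma \ref{lem_basic}(iii) and $f_-\to\bar y$, there is a fixed $\rho_1$ such that $\Delta<0$ for $\rho\ge\rho_1$. By Lemma \ref{lem_prof} with $\delta=1$, the profiles converge regularly to those for $\epsilon=0$. Lemma \ref{lem_arcs} gives
\begin{equation}\label{conv}
 \Delta\to\frac{\chi}{2\rho}\qquad\text{in }C^\infty_{\rm loc}(0,\infty),
\end{equation}
where $\chi$ is regarded as a function of $\rho=\frac12\log(y_\omega/y_\alpha)$.

Fix a small $\rho_0>0$. By \eqref{conv} and Rolle's theorem, the roots of $\Delta$ in $[\rho_0,\rho_1]$ are close to roots of $\chi$, and their number and parity are as in (c). The right arcs of these orbits converge to $\gamma(x_0)$, and the left arcs lie in $x\le x_*$. So the orbits converge to $\Gamma(x_0)$. Orbits with $\rho<\rho_0$ are enclosed by the arcs of half-width $\rho_0$, so they lie near $(0,\bar y)$. This proves (a). The return map is $P_-^{-1}\circ P_+$, with $P_\pm$ as in Proposition \ref{prop_smallc}. By \eqref{ident} and Lemma \ref{lem_arcs}, its derivative at these orbits tends to $e^{\lambda(x_0)/c}$. With \eqref{dchi} this proves (d).

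For the period, split both arcs at a small fixed level $z=\zeta$. Below this level, $|F-y|$ is bounded away from $0$ and $dt=|dx|/(p|F-y|)$. Hence the time on the right arc is $O(\log(1/\epsilon))$. On the left arc $\int(\epsilon-cp)\,dt=2\rho$, so it suffices to show that $\int p\,dt\to0$ there. The part with $z\le\zeta$ contributes $O(x_*)$. On the rest, $p\,dt=p\,|dv|/(\epsilon-cp)$, and $p/\epsilon\to0$ by Lemma \ref{lem_prof}(i). Thus $\epsilon T=2\rho+o(1)$, which completes (c).

\emph{Step 2: small half-widths.}
For data $D$ near $D_0$, write Taylor's formula as
\[
 F=F(0)+\sum_{j=1}^{n-1}a_je_j+e_n,\qquad e_j(x)=x^j\quad(j<n).
\]
Here $e_n(x)/x^n$ is smooth, and its value at $0$ tends to some $a\ne0$. Put $J_j=\langle e_j\rangle_+-\langle e_j\rangle_-$, using the arcs of the system with data $D$. By \eqref{Delta} we have the exact formula
\begin{equation}\label{lin}
 \Delta=a_1J_1+\dots+a_{n-1}J_{n-1}+J_n .
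\end{equation}
We claim that, for $\rho_0$ and $\epsilon$ small and $D$ near $D_0$, the Wronskians of $J_1,\dots,J_l$, $l\le n$, have no zero in $(0,\rho_0]$. Then $J_1,\dots,J_n$ is an extended complete Chebyshev system, and \eqref{lin} has at most $n-1$ roots, counted with multiplicity. This is (b).

Suppose the claim fails. Then, for some $l$, there are sequences $D\to D_0$, $\epsilon\to0$ and $\rho_\nu\to0$ such that the $l$th Wronskian vanishes at $\rho_\nu$. We may assume that $\rho_\nu^2/\epsilon$ tends to infinity or is bounded. Below, $C_j$ denotes nonzero constants.

\emph{Case 1: $\rho_\nu^2/\epsilon\to\infty$.} Put $\delta=\rho_\nu^2$, $z=\delta Z$ and $v=\log y_*+\sqrt\delta\,V$. Equation \eqref{arc} becomes
\[
 \frac{dZ}{dV}=\frac{F(\delta X_\pm(Z))-y_*}{\sqrt\delta}-y_*\frac{e^{\sqrt\delta V}-1}{\sqrt\delta}.
\]
By Lemma \ref{lem_prof}, the first term tends to $0$ regularly. The limiting arcs are $Z=\bar y(R^2-V^2)/2$, where $R=\rho/\sqrt\delta$. Also $\delta^{-j}e_j(\delta X_\pm(Z))$ converges regularly, to a nonzero multiple of $Z^j$ on the right and to $0$ on the left. By Lemma \ref{lem_arcs},
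\[
 \delta^{-j}J_j(\sqrt\delta R)\to C_jR^{2j}\qquad\text{in }C^\infty\text{ near }R=1 .
\]
The Wronskian of the limits is nonzero at $R=1$, a contradiction.

\emph{Case 2: $\rho_\nu\le R_0\sqrt\epsilon$.} Put $x=\epsilon X$ and $v=\log y_*+\sqrt\epsilon\,V$. By \eqref{ZX} with $\delta=\epsilon$,
\[
 \frac{G(\epsilon X)}{\epsilon}\to\frac{\mathsf X-1-\log\mathsf X}{p'(0)},\qquad \mathsf X=cp'(0)X,
\]
in $C^\infty_{\rm loc}(0,\infty)$. The limit is proper and has a nondegenerate minimum. So $W=\sgn(x-x_*)\sqrt{2G/\epsilon}$ is a smooth coordinate, and its inverse $X(W)$ converges in $C^\infty_{\rm loc}(\mathbb R)$. The trajectories of \eqref{sys} are those of
\[
 W'=\frac{F(\epsilon X(W))-y_*e^{\sqrt\epsilon V}}{\sqrt\epsilon},\qquad V'=W .
\]
This vector field vanishes at the origin and converges in $C^\infty_{\rm loc}$ to the linear center $W'=-\bar yV$, $V'=W$.

Substitute $(W,V)=R(\tilde W,\tilde V)$. The resulting fields are smooth in $R\in[-R_0,R_0]$, including $R=0$, and converge smoothly to the same center. For the center, the trajectory from $(0,\mu-1)$ through $\tilde W>0$ ends at $(0,1-\mu)$. By the implicit function theorem, there is a smooth function $\mu(R)$, tending to $0$ in $C^\infty$, such that the perturbed trajectory from $(0,\mu-1)$ ends at $(0,\mu+1)$. For $R>0$ this trajectory is the right arc of half-width $\sqrt\epsilon R$. For $R<0$ it is the left arc of half-width $\sqrt\epsilon|R|$.

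Let $I_j(R)$ be the mean of $\epsilon^{-j}e_j(\epsilon X(R\tilde W))$ along this trajectory with respect to $\tilde V$. Then $I_j$ converges in $C^\infty[-R_0,R_0]$, and
\[
 \epsilon^{-j}J_j(\sqrt\epsilon R)=I_j(R)-I_j(-R).
\]
The right side divided by $R$ is smooth and even. It therefore converges in $C^\infty$ as a function of $R^2\in[0,R_0^2]$. On the limiting trajectory, $\mathsf X-1-\log\mathsf X=h(1-\tilde V^2)$ with $h=p'(0)\bar yR^2/2$. Hence
\[
 \frac{\epsilon^{-j}J_j(\sqrt\epsilon R)}{R}\to C_j\frac{Q_j(h)}{h}
\]
in $C^\infty$ on a compact interval of $h$ that includes $0$. By Lemma \ref{lem_cheb}, the $l$th Wronskian eventually has no zero in $(0,R_0\sqrt\epsilon]$. This contradiction proves the claim, and with it (i).

\emph{Step 3: the bound is attained.}
We perturb $F$ away from $x=K$ and adjust $p$ so that $pF$ is unchanged. By \eqref{conv}, it suffices to produce $N'$ simple roots of $\chi$.

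Let $x_1$ be a root of multiplicity at least $m$. Perturb $F$ in the direction of a function $\psi$ supported in a short interval just to the left of $x_1$. Along $\gamma(x_0)$, written as $x=X(v)$, the variation $u$ of $X$ solves $cu_v=F'(X)u+\psi(X)$. It vanishes at the value $v_0$ where $X=x_0$. The variations of $H(y_\alpha)$ and $H(y_\omega)$ are $cu(v_\alpha)$ and $cu(v_\omega)$. So the variation of $\chi(x_0)$ is
\[
 \int_{v_\alpha}^{v_0}\psi(X)\frac{\xi(v_\alpha)}{\xi(v)}\,dv+\int_{v_0}^{v_\omega}\psi(X)\frac{\xi(v_\omega)}{\xi(v)}\,dv
 =\int_0^\infty\psi(x_0-t^2)\,\Omega(t,x_0)\,dt .
\]
Here we substituted $X=x_0-t^2$. Since the maximum of $X$ is nondegenerate, $\Omega$ is smooth and positive for small $t\ge0$ and $x_0$ near $x_1$.

Take $\psi(x)=\phi((x-x_1)/\delta)$ with $\phi\in C_c^\infty(-1,0)$. As $\delta\to0$, the $i$th derivative of this variation at $x_0=x_1$, multiplied by $\delta^{i-1/2}$, tends to
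\[
 \Omega(0,x_1)\int_0^\infty\phi^{(i)}(-t^2)\,dt=C_i\int_{-1}^0\phi(s)\,|s|^{-i-1/2}\,ds .
\]
These functionals of $\phi$ are linearly independent. Hence, for a fixed small $\delta$, some $(m+1)$-parameter family of perturbations realizes every Taylor polynomial of degree $m$ at $x_1$ that is close to the one of $\chi$.

Choose the polynomial $C\prod_{i=1}^m(x-x_1-i\kappa)$ with $\kappa$ small. Here $C=\chi^{(m)}(x_1)/m!$ if this is nonzero, and $C$ is a small nonzero number otherwise. Then $\kappa^{-m}\chi(x_1+\kappa s)\to C\prod_i(s-i)$ in $C^1_{\rm loc}$ as $\kappa\to0$. So the perturbed $\chi$ has $m$ simple roots near $x_1$. The perturbation does not change $\chi$ to the left of its support. We treat the roots from the largest to the smallest, taking each perturbation so small that the simple roots already produced persist.

Finally, suppose $F=\bar y+ax^n+O(x^{n+1})$ with $a\ne0$. Since $\A[X^j]$ is a positive multiple of $s^{j+1/2}$, there is a polynomial $\Phi=aX^n+\sum_{j=1}^{n-1}b_jX^j$ such that $\A\Phi$ has $n-1$ simple positive roots. Add $\sum_jb_j\delta^{n-j}x^j$, cut off outside a fixed neighborhood of $0$, to $F$. By Lemma \ref{lem_abel}, $\chi$ gains $n-1$ simple roots near $0$ when $\delta$ is small. This proves (ii) for $N<\infty$.

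If $N=\infty$, then either $n=\infty$ or some root has infinite multiplicity. In the first case, a small perturbation gives $n$ any prescribed finite value. In the second, $m$ is arbitrary in the construction above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_fixed}]
Statement (i) follows from \eqref{conv}. For (ii), the arcs of small half-width lie where $F$ is strictly monotone, so $\Delta\ne0$ there. The other half-widths are covered by Step 1.
\end{proof}

\section{Discussion}\label{sec_disc}

Theorem \ref{thm_main} reduces the count of periodic orbits for small $\epsilon$ to the limiting system, with no loss and with no genericity assumption. It covers, with a single $\epsilon_0$, all orbits from the smallest cycles around $E_*$ to the relaxation oscillations. For example, take $r=K=1$ and
\[
 p(x)=\frac{x}{1+x+\dots+x^{n-1}} .
\]
Then $F=1-x^n$ and $\chi<0$, so the largest number of periodic orbits for nearby models with small death rate is exactly $n-1$. The case $n=2$ is the degenerate Holling type II model studied in \cite{Huzak}.

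Theorems \ref{thm_two} and \ref{thm_many} settle when the number of humps, together with concavity beyond the last hump, bounds the number of periodic orbits for small $\epsilon$. With no hump there are none, and with one hump there is one \cite{Hsu}. With two humps and concavity there are at most two. In every other case there is no bound, even among increasing concave responses close to the Holling type II response.

One natural question is not answered here. Suppose $F^{(j)}$ has no zero on $[0,K]$. Is $N\le j-1$ for every $c$? Corollary \ref{cor_third} gives this bound when $F'''<0$, and Theorem \ref{thm_main} gives it for the orbits near $(0,\bar y)$ for every $j$. We have neither a proof nor a counterexample for the global bound when $j\ge4$.

\end{document}
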